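\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\D{{\Delta}}
\def\mm{{\mathfrak m}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Depth and Cohen-Macaulayness of edge rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hibi, Higashitani, Kimura and O'Keefe that the edge ring of a graph has depth at least seven whenever it has dimension at least seven. We also describe, in terms of the graph, the edge rings which satisfy Serre's condition $(S_2)$ and the seminormal edge rings which are Cohen-Macaulay.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simple graph on the vertex set $V=\{1,...,n\}$ and $k$ a field. The edge ring of $G$ is the algebra
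$$k[G] := k[x_ux_v|\ \{u,v\} \text{ is an edge of } G].$$
It is the tensor product of the edge rings of the components of $G$, and bipartite graphs have normal edge rings. For this reason we assume that $G$ is connected and not bipartite. Then $\dim k[G]=n$.
\smallskip

Call two odd cycles {\it distant} if they have no common vertex and no edge joins them. By \cite{OH}, \cite{SVV}, $k[G]$ is normal if and only if $G$ has no distant odd cycles, and then it is Cohen-Macaulay by Hochster's theorem. Much less is known in the non-normal case. For all $7\le f\le n$, Hibi, Higashitani, Kimura and O'Keefe \cite{HHKO} found a graph with $\depth k[G]=f$, and they conjectured that
$$\depth k[G]\ge 7 \quad\text{whenever } n\ge 7.$$
As far as we know, this conjecture has remained open. Katth\"an \cite{Ka} bounded the depth of a semigroup ring from above in terms of its holes. Serre's condition $(R_1)$ for edge rings was characterized in \cite{HK}. For $(S_2)$ there are a necessary condition \cite{HiK} and results on special families of graphs \cite{Sh}, \cite{DS}.
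\smallskip

We prove the conjecture in a sharper form. If $\ell$ is the least total length of two distant odd cycles of $G$, then
$$\depth k[G]\ge \ell+1$$
over every field (Theorem \ref{depth}). The bound is attained for all possible $\ell$ and $n$.
\smallskip

Upper bounds for the depth come from a configuration which we call a split. Roughly speaking, it consists of two non-bipartite parts of $G$ joined by several parallel connections. We show that $k[G]$ satisfies $(S_2)$ if and only if $G$ has no strong split (Theorem \ref{S2}), and that a seminormal edge ring is Cohen-Macaulay if and only if $G$ has no split (Theorem \ref{CM}). The second result applies to every graph without three pairwise distant odd cycles. It follows that $(S_2)$ does not imply Cohen-Macaulayness for edge rings. We do not obtain a Cohen-Macaulay criterion for the non-seminormal case, and Example \ref{three} shows that splits are not the only obstructions there.
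\smallskip

For the results on splits we use degree complexes, as in the approach of Minh and Trung \cite{MT} to symbolic powers. Using Takayama's formula \cite{Ta}, they computed local cohomology one multidegree at a time from complexes defined by inequalities. Well-chosen degrees give necessary conditions on a graph, which are then shown to control all degrees. For semigroup rings the corresponding formula goes back to Trung and Hoa \cite{TH} and Ishida \cite{Is}. For the lower bound on the depth we use matching theory, and we sort the degrees by the Gallai-Edmonds decompositions of weighted graphs. Weighted graphs and their matchings have been used before for powers of edge ideals, see \cite{LT} and the filtrations in \cite{Du}.

\section{Degree complexes}

For $X\subseteq V$ let $\1_X\in\ZZ^n$ be its indicator vector, $N(X)$ the set of vertices having a neighbor in $X$, and $b(X)=\sum_{v\in X}b_v$ for $b\in\ZZ^n$. When $b$ is fixed, we call $X$ {\it even} or {\it odd} according to the parity of $b(X)$.

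We identify an edge $\{u,v\}$ with the vector $\1_{\{u,v\}}$. Let $E$ be the edge set of $G$ and $M=M(G)=\NN E$. Then $R:=k[G]$ is the semigroup ring $k[M]$. We denote its maximal graded ideal by $\mm$. The group $\ZZ E$ consists of the vectors $b$ with $b(V)$ even, and $\bar M=\ZZ E\cap\RR_+E$ is the normalization of $M$.
\smallskip

The components of a set $F\subseteq E$ are those of the graph $(V,F)$, isolated vertices included. We will use two elementary facts without further comment.

(a) A vector is orthogonal to $F$ if and only if it vanishes on the non-bipartite components of $F$ and takes constant, opposite values on the two color classes of each bipartite component.

(b) If $b\in\ZZ^n$ lies in the real span of $F$, then the bipartite components of $F$ are even, and $b\in\ZZ F$ if and only if all components of $F$ are even.
\smallskip

The dual of the cone $\RR_+E$ is
$$W=\{w\in\RR^n|\ w_u+w_v\ge 0 \text{ for all } \{u,v\}\in E\}.$$
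Let $P$ be a cross-section of $W$. It is a polytope of dimension $n-1$, and we view nonzero vectors of $W$ as points of $P$. For a point or a face $\Psi$ of $P$, let $E(\Psi)$ be the set of edges orthogonal to $\Psi$. For $b\in\ZZ E$ the {\it degree complex} $\D_b$ is the polytopal complex of all faces $\Psi$ of $P$ with
$$b\in M+\ZZ E(\Psi).$$
It always contains the empty face.

\begin{Theorem}\label{formula}
$H^i_\mm(R)_b\cong \tilde H_{n-1-i}(\D_b,k)$ for all $b\in\ZZ E$.
\end{Theorem}

This is a reformulation of \cite[Theorem 6.2.5]{BH}. That theorem computes $H^\bullet_\mm(R)$ by a complex whose $i$th term is the direct sum of the localizations of $R$ along the $i$-dimensional faces of $\RR_+E$. These faces are the cones $\RR_+E(\Psi)$ with $\dim\Psi=n-1-i$, so the part of degree $b$ is the augmented chain complex of $\D_b$.
\smallskip

A {\it connector} is a set $B=A\sqcup T\subseteq V$ such that $A\ne\emptyset$, $N(T)\subseteq A$, and the edges between $A$ and $T$ form a connected graph on $B$. For instance, every vertex is a connector with $T=\emptyset$. We put
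$$\chi_B:=\1_A-\1_T\in W.$$
The components of $E(\chi_B)$ are $B$ and the components of $G-B$. If the latter are all non-bipartite, then $\chi_B$ is a vertex of $P$. These vertices are the regular vertices and fundamental sets of \cite{OH}.

\begin{Lemma}\label{odd}
If $B$ is a connector and $b\in M+\ZZ E(\chi_B)$, then $\chi_B\cdot b$ is at least the number of odd components of $G-B$.
\end{Lemma}

\begin{proof}
Write $b=\sum c_ee$ with integers $c_e$ such that $c_e\ge0$ for $e\notin E(\chi_B)$. Every odd component of $G-B$ is joined to $A$ by an edge $e$ with $c_e$ odd. Such an edge has $\chi_B\cdot e=1$ and $c_e\ge 1$. All other edges contribute non-negatively to $\chi_B\cdot b$.
\end{proof}

In the degrees belonging to $-\bar M$, the degree complex can be read off from $G$. Fix $b\in\bar M$ and put
$$\Psi_b=\{w\in P|\ w\cdot b=0\},\qquad H=E(\Psi_b).$$
Then $b\in\RR_+H$, and $\Psi_b$ consists of the points of $P$ orthogonal to $H$. Let $B_1,...,B_q$ be those bipartite components of $H$ which are connectors with respect to their two color classes. They are even, and $\chi_{B_i}\in\Psi_b$. For $\sigma\subseteq\{1,...,q\}$ we write $B_\sigma=\bigcup_{i\in\sigma}B_i$.

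\begin{Lemma}\label{support}
The support of every $w\in\Psi_b$ contains some $B_i$.
\end{Lemma}

\begin{proof}
Take $w^*$ in the relative interior of $\Psi_b$ and a vertex $a$ for which $(w_a,w^*_a)$ is lexicographically largest. Then $w_a>0$, so the component of $H$ containing $a$ is bipartite and lies in the support of $w$. Let $A\ni a$ and $T$ be its color classes. Suppose that $t\in T$ has a neighbor $v\notin A$. Then $\{t,v\}\notin H$, hence
$$w_v\ge -w_t=w_a,\qquad w^*_v>-w^*_t=w^*_a.$$
This contradicts the choice of $a$. Thus $N(T)\subseteq A$.
\end{proof}

\begin{Lemma}\label{Gamma}
$\D_{-b}$ is homotopy equivalent to the simplicial complex
$$\Gamma_b=\{\sigma\subseteq\{1,...,q\}|\ \text{all components of } G-B_\sigma \text{ are even}\}.$$
\end{Lemma}

\begin{proof}
Suppose that $-b\in m+\ZZ E(\Psi)$ with $m\in M$. Every $w\in\Psi$ satisfies $0\le w\cdot m=-w\cdot b\le0$. Hence $\Psi\subseteq\Psi_b$, and $m$ is a sum of edges of $E(\Psi)$. It follows that $\D_{-b}$ consists of the faces $\Psi\subseteq\Psi_b$ for which all components of $E(\Psi)$ are even.

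Call $Q\subseteq V$ {\it good} if $Q$ is a union of components of $H$ which includes all non-bipartite ones, and every component of $G[Q]$ is non-bipartite and even. For such $Q$, the set $\Psi^Q$ of all $w\in\Psi_b$ vanishing on $Q$ is the face of $\Psi_b$ orthogonal to the edges of $G[Q]$. The components of $E(\Psi^Q)$ are unions of components of $G[Q]$ and bipartite components of $H$. So they are even, and $\Psi^Q\in\D_{-b}$. Conversely, if $\Psi\in\D_{-b}$, then the union $Q$ of the non-bipartite components of $E(\Psi)$ is good and $\Psi\subseteq\Psi^Q$. Therefore the faces $\Psi^Q$ cover $\D_{-b}$.

Similarly, $\sigma\in\Gamma_b$ if and only if $B_\sigma$ is disjoint from a good set. Indeed, if $\sigma\in\Gamma_b$, the union of the non-bipartite components of $G-B_\sigma$ is good. If $B_\sigma$ is disjoint from a good set $Q$, the components of $G-B_\sigma$ are unions of components of $G[Q]$ and bipartite components of $H$. Therefore $\Gamma_b$ is the union of the simplices $\{i|\ B_i\cap Q=\emptyset\}$, $Q$ good.

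By Lemma \ref{support}, a family of faces $\Psi^Q$ has a common point if and only if some $B_i$ is disjoint from all these sets $Q$. So the two covers have the same nerve. Their non-empty intersections are convex, and the nerve theorem gives the assertion.
\end{proof}

We now define the configurations mentioned in the introduction. A component $Z$ of an induced subgraph of $G$ is {\it one-sided} if it is bipartite and one of its color classes has no neighbor in $V\setminus Z$. In particular, a component consisting of one vertex is one-sided. A {\it split} of $G$ is a family of $r\ge2$ pairwise disjoint connectors $B_1,...,B_r$ such that the graph $G'=G-(B_1\cup\cdots\cup B_r)$ satisfies the following conditions:

(1) $G'$ has two non-bipartite components $X_1,X_2$, each adjacent to every $B_i$;

(2) $G'$ has no one-sided component.

\noindent The split is {\it strong} if all components of $G'$ are non-bipartite.

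\begin{Corollary}\label{split}
If $G$ has a split with $r$ connectors, then $H^{n-r+1}_\mm(R)\ne0$.
\end{Corollary}

\begin{proof}
Let $H=E(\chi_{B_1}+\cdots+\chi_{B_r})$. Its components are the $B_i$ and the components of $G'$. Choose odd cycles $C_1\subseteq X_1$, $C_2\subseteq X_2$ and put
\begin{equation}\label{degree}
b=\1_{C_1}+\1_{C_2}+2th,\qquad h=\sum_{e\in H}e,
\end{equation}
where $t$ is a positive integer. Then $b\in\bar M$ and $E(\Psi_b)=H$. By (2), the connectors attached to $b$ above are exactly $B_1,...,B_r$. The only odd components of $H$ are $X_1$ and $X_2$, and by (1) they are joined through each $B_i$. Hence $\Gamma_b$ consists of all proper subsets of $\{1,...,r\}$, which is a sphere of dimension $r-2$. Now apply Lemma \ref{Gamma} and Theorem \ref{formula}.
\end{proof}

\section{Lower bound for the depth}

For $b\in\NN^n$, let $G^b$ be the graph obtained by replacing each vertex $v$ with $b_v$ copies, two copies being adjacent when the original vertices are. Then $b\in M$ if and only if $G^b$ has a perfect matching. Let $\delta(b)$ be the number of vertices missed by a maximum matching of $G^b$. Let $D(b)$ be the set of all $v\in V$ such that some maximum matching misses a copy of $v$. Equivalently,
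$$\delta(b)=\min\{c(V)|\ c\in\NN^n,\ b-c\in M\},$$
and $D(b)$ is the union of the supports of the minimizing vectors $c$. Hence for every edge $e$,
\begin{equation}\label{monotone}
\delta(b+e)\le\delta(b),\ \text{ and }\ D(b+e)\supseteq D(b)\ \text{ if equality holds}.
\end{equation}

Let $L$ be a connected graph with at least two vertices. A vector $c$ on its vertices is {\it critical} if $c-\1_{\{v\}}\in M(L)$ for every vertex $v$ of $L$. The set $\Omega(L)$ of critical vectors is stable under adding edges of $L$, and it is empty if $L$ is bipartite. A critical vector $c$ has odd sum. Moreover $2c\in M(L)$, because $2c=(c-\1_{\{u\}})+(c-\1_{\{v\}})+\1_{\{u,v\}}$ for any edge $\{u,v\}$.
\smallskip

Given $D\subseteq V$, we denote by $T$ the set of isolated vertices of $G[D]$ and by $D_1,...,D_s$ the other components of $G[D]$. We put
$$A=N(D)\setminus D,\qquad U=V\setminus(D\cup A).$$
For $A'\subseteq A$ let $s(A')$ be the number of components $D_j$ adjacent to $A'$.

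\begin{Lemma}\label{GE}
Let $b\in\NN^n$. Then $D(b)=D$ if and only if

{\rm (i)} $b|_{D_j}\in\Omega(G[D_j])$ for $j=1,...,s$;

{\rm (ii)} $b|_U\in M(G[U])$, and $b_v>0$ for all $v\in T$;

{\rm (iii)} $b(A')<b(T\cap N(A'))+s(A')$ for all non-empty $A'\subseteq A$.

\noindent In this case $\delta(b)=s+b(T)-b(A)$, and $b\in\RR_+E$ if and only if

{\rm (iv)} $b(T')\le b(N(T'))$ for all $T'\subseteq T$.

\noindent In particular, $\delta(b)\le s$ if $b\in\RR_+E$.
\end{Lemma}

\begin{proof}
We use the Gallai-Edmonds theorem \cite[Theorem 3.2.1]{LP}. Let $\mathcal D$ be the set of vertices of a graph which are missed by some maximum matching, and $\mathcal A=N(\mathcal D)\setminus\mathcal D$. The theorem says that each component of $\mathcal D$ has a perfect matching after deletion of any one vertex, that the complement of $\mathcal D\cup\mathcal A$ has a perfect matching, and that a non-empty subset of $\mathcal A$ is adjacent to more components of $\mathcal D$ than it has elements. Applied to $G^b$, it gives (i)--(iii) for $D=D(b)$. Note that (iii) is automatic when $b(A')=0$.

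Conversely, assume (i)--(iii). The case $D=\emptyset$ is clear, so let $D\neq\emptyset$ and put $d=s+b(T)-b(A)$. The copies of $D$ induce $s+b(T)$ components of odd order, and their outside neighbors are copies of $A$. So for every matching, at least $d$ of these components are not left by a matching edge, and each of them contains a missed vertex. By (iii) and Hall's theorem, the copies of $A$ can be matched into distinct components while avoiding any prescribed component. By (i) and (ii), this extends to a matching which misses exactly $d$ vertices, among them any prescribed copy of a vertex of $D$. Thus $\delta(b)=d$ and $D(b)=D$. We also see that for a maximum matching, all missed vertices lie in components which are not left by a matching edge.

Condition (iv) is necessary for $b\in\RR_+E$, because $\1_{N(T')}-\1_{T'}\in W$. If it holds, Hall's theorem gives a matching covering all copies of $T$. Augmenting paths turn it into a maximum matching with the same property. By the preceding remark, $b$ is then the sum of an element of $M$ and some of the critical vectors $b|_{D_j}$. Hence $2b\in M$. Finally, (iv) implies $b(T)\le b(A)$.
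\end{proof}

Let $\tilde M=\ZZ^n\cap\RR_+E$. The ring $k[\tilde M]$ is finite over $R$, and it is Cohen-Macaulay of dimension $n$ by Hochster's theorem \cite[Theorem 6.3.5]{BH}. As an $R$-module it is the direct sum of its {\it even part} $k[\bar M]$ and its {\it odd part}, according to the parity of $b(V)$. So the local cohomology of both parts vanishes below $n$.

We divide $\tilde M$ into finitely many {\it layers}
$$\Lambda(d,D)=\{b\in\tilde M|\ \delta(b)=d,\ D(b)=D\}.$$
List the non-empty layers by increasing $d$ and, for equal $d$, by decreasing $|D|$. By (\ref{monotone}), adding an edge leads to the same layer or to an earlier one. Since $\delta(b)\equiv b(V)$ modulo $2$, we obtain filtrations of the even and the odd part by $R$-submodules, with quotients $k[\Lambda(d,D)]$. Here an edge $e$ sends $x^b$ to $x^{b+e}$ if $b+e\in\Lambda(d,D)$, and to zero otherwise. Note that
$$\Lambda(0,\emptyset)=M,\qquad \Lambda(1,V)=\Omega(G).$$
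These layers come first in the even and the odd part, respectively.

For a graph $L$ we write $H^i(\Omega(L))$ for the $i$th local cohomology of the $k[L]$-module $k[\Omega(L)]$ with respect to the maximal graded ideal.

\begin{Lemma}\label{layer}
Let $\Lambda(d,D)\ne\emptyset$. If $H^i(\Omega(G[D_j]))=0$ for $i<p_j$, $j=1,...,s$, then $H^i_\mm(k[\Lambda(d,D)])=0$ for $i<p_1+\cdots+p_s$.
\end{Lemma}

\begin{proof}
Conditions (ii)--(iv) and the equation $d=s+b(T)-b(A)$ do not involve the coordinates in $D_1\cup\cdots\cup D_s$. Therefore
$$\Lambda(d,D)=\Omega(G[D_1])\times\cdots\times\Omega(G[D_s])\times Y$$
for a set $Y$ of vectors on $A\cup T\cup U$. An edge of $G[D_j]$ acts only on the $j$th factor, and an edge of $G[A\cup T\cup U]$ acts only on the last one. Every other edge joins $A$ with some $D_j$. It changes the parity of $b(D_j)$ and hence acts as zero. So the \v Cech complex of $k[\Lambda(d,D)]$ on the edges of $G$ is, degree by degree, the tensor product over $k$ of the \v Cech complexes of the factors. The assertion follows from the K\"unneth formula.
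\end{proof}

Let $g(L)$ denote the length of a shortest odd cycle of a non-bipartite graph $L$.

\begin{Lemma}\label{critical}
$H^i(\Omega(G))=0$ for $i<g(G)$.
\end{Lemma}

\begin{proof}
We use induction on $n$. Let $\Lambda(d,D)\neq\Lambda(1,V)$ be a non-empty layer with $d$ odd. By Lemma \ref{GE} we have $s\ge d\ge1$. Moreover $D_1\ne V$, since otherwise $D=V$ and $d=1$. The graph $G[D_1]$ is connected and non-bipartite, and $g(G[D_1])\ge g(G)$. By induction and Lemma \ref{layer}, the local cohomology of this layer vanishes below $g(G)$. Hence the same holds for the quotient of the odd part of $k[\tilde M]$ by $k[\Omega(G)]$. It also holds for the odd part itself, because $g(G)\le n$. The long exact sequence finishes the proof.
\end{proof}

\begin{Theorem}\label{depth}
Assume that $G$ has two distant odd cycles, and let $\ell$ be the least total length of two such cycles. Then $\depth k[G]\ge\ell+1$.
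\end{Theorem}

\begin{proof}
The module $k[\bar M]/R$ is filtered by the layers $\Lambda(d,D)$ with $d\ge2$ even. For a non-empty such layer we have $s\ge2$ by Lemma \ref{GE}. The sets $D_1,D_2$ are disjoint and non-adjacent, and both contain odd cycles. Hence
$$g(G[D_1])+g(G[D_2])\ge\ell.$$
By Lemmas \ref{layer} and \ref{critical}, $H^i_\mm(k[\bar M]/R)=0$ for $i<\ell$. Since $G$ is connected, $\ell<n$. Therefore
$$H^i_\mm(R)\cong H^{i-1}_\mm(k[\bar M]/R)=0\quad\text{for } i\le\ell.\qedhere$$
\end{proof}

This proves the conjecture of \cite{HHKO}.

\begin{Corollary}
For every simple graph $G$, connected or not,
$$\depth k[G]\ge\min\{7,\dim k[G]\}.$$
\end{Corollary}

\begin{proof}
If no component of $G$ has distant odd cycles, then $k[G]$ is Cohen-Macaulay. Otherwise, the edge ring of some component has depth at least $3+3+1$, and depth is additive on tensor products.
\end{proof}

The bound of Theorem \ref{depth} cannot be improved.

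\begin{Example}
{\rm Take two disjoint odd cycles of total length $\ell$ and choose a vertex on each. Add $r\ge1$ new vertices, each joined to the two chosen ones, so that $n=\ell+r$. For $r\ge2$ the new vertices form a split, and Corollary \ref{split} gives $H_\mm^{\ell+1}(R)\ne0$. Hence $\depth k[G]=\ell+1$ for all $r\ge1$. For two triangles this recovers the examples of depth seven in \cite{HHKO}.}
\end{Example}

\section{Serre's condition}

By \cite{Is}, \cite{SS}, the ring $R$ satisfies $(S_2)$ if and only if
$$M=\bigcap_{w}\big(M+\ZZ E(w)\big),$$
where $w$ runs through the vertices of $P$. In other words, $b$ must belong to $M$ as soon as $\D_b$ contains all vertices of $P$.

\begin{Theorem}\label{S2}
$k[G]$ satisfies $(S_2)$ if and only if $G$ has no strong split.
\end{Theorem}

\begin{proof}
Assume that $B_1,...,B_r$ is a strong split, and define $H,h,b$ as in (\ref{degree}) with $t\gg0$. Since $b$ is orthogonal to $\sum\chi_{B_i}$, an expression of $b$ as a sum of edges could only use edges of $H$. As $X_1$ is odd, $b\notin M$.

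Let $w$ be a vertex of $P$. If $w\cdot h>0$, then $z=h+\sum_{e\in E(w)}e$ is an interior point of $\RR_+E$, so that $M+\ZZ z=\ZZ E$. Hence $b\in M+\ZZ E(w)$ for $t\gg0$. If $w\cdot h=0$, then $w$ vanishes on $G'$ and $w=\sum c_i\chi_{B_i}$. All $c_i$ are non-negative because $B_i$ is adjacent to $X_1$. Being a vertex, $w$ equals some $\chi_{B_i}$. Since $r\ge2$, the sets $X_1,X_2$ lie in the same component of $G-B_i$. So all components of $E(w)$ are even, and $b\in\ZZ E(w)$. Thus $\D_b$ contains all vertices of $P$, and $(S_2)$ fails.
\smallskip

Conversely, assume that $G$ has no strong split, and suppose that $\D_b$ contains all vertices of $P$ for some $b\notin M$. Then $b\in\bar M$. We use the notation of Lemma \ref{GE} for $D=D(b)$. Since $\delta(b)\ge2$, we have $s\geq 2$ and
\begin{equation}\label{deficit}
b(A)-b(T)\le s-2.
\end{equation}

We first construct suitable connectors. Consider the graph on $A\cup T$ formed by the edges between $A$ and $T$. Each of its components $A'\cup T'$ is adjacent to some $D_j$. Otherwise (iii) would give $b(A')<b(T')$, contrary to (iv).

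Every bipartite component of $G[U]$ has a vertex with a neighbor in $A$. Add the color class of such a vertex to $T$ and the other class to $A$. The resulting sets $T^+,A^+$ satisfy $N(T^+)\subseteq A^+$. By (ii) we have $b(A^+)-b(T^+)=b(A)-b(T)$. Let $B_1,...,B_r$ be the components of the graph on $A^+\cup T^+$ formed by the edges between $A^+$ and $T^+$. They are connectors, and each is adjacent to some $D_j$. We call the components of $G-(B_1\cup\cdots\cup B_r)$ {\it nodes}. All nodes are non-bipartite, and $D_1,...,D_s$ are odd nodes.

After the removal of any subfamily of $B_1,...,B_r$, every component contains a node and is therefore non-bipartite. In particular, each $\chi_{B_i}$ is a vertex of $P$. If $o_i$ denotes the number of odd components of $G-B_i$, then Lemma \ref{odd} gives
\begin{equation}\label{count}
b(A)-b(T)=\sum_i\chi_{B_i}\cdot b\ge\sum_i o_i.
\end{equation}

Let $\hat G$ be the simple graph obtained by contracting each $B_i$ and each node to a point. No block of $\hat G$ contains two nodes. Indeed, two nodes in a common block are not separated by a single $B_i$, but they are separated by all $B_i$ together. A minimal separating subfamily would be a strong split.

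Fix $j$. For each $B_i$ which shares a block with $D_j$, let $X_{ij}$ be the component of $G-B_i$ containing $D_j$. The blocks through $D_j$ contain no other node, and the rest of $\hat G$ is attached to these blocks at such connectors $B_i$. Hence the sets $V\setminus X_{ij}$ form a partition of $V\setminus D_j$. As $V$ is even and $D_j$ is odd, one of these sets is odd, and then the corresponding $X_{ij}$ is odd. Assign this pair $(i,X_{ij})$ to $j$.

Different blocks through $B_i$ lie in different components of $\hat G-B_i$. So two nodes with the same pair would lie in a common block, which is impossible. Hence $\sum o_i\ge s$, and (\ref{count}) contradicts (\ref{deficit}).
\end{proof}

The following consequence covers all cactus graphs whose blocks are triangles. Those of diameter four were treated in \cite{DS}.

\begin{Corollary}
If every block of $G$ is a complete graph, then $k[G]$ satisfies $(S_2)$.
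\end{Corollary}

\begin{proof}
A split would yield a cycle of $G$ meeting both $X_1$ and $X_2$. This cycle lies in a block, so $X_1$ and $X_2$ would be adjacent.
\end{proof}

\section{Cohen-Macaulayness}

The ring $R$ is {\it seminormal} if every $b\in\ZZ E$ with $2b,3b\in M$ belongs to $M$. In this case $H^i_\mm(R)_{-b}=0$ for all $i$ and all $b\notin\bar M$, by a theorem of Bruns, Li and R\"omer \cite[Theorem 4.3]{BLR}. So Lemma \ref{Gamma} describes all relevant degree complexes.

\begin{Theorem}\label{CM}
If $k[G]$ is Cohen-Macaulay, then $G$ has no split. The converse holds if $k[G]$ is seminormal.
\end{Theorem}

\begin{proof}
The first statement follows from Corollary \ref{split}. Assume that $G$ has no split, and let $b\in\bar M$. By Theorem \ref{formula} and Lemma \ref{Gamma}, it suffices to show that $\Gamma_b$ is $\{\emptyset\}$ or a cone. Let $J$ be the set of all $i$ with $\{i\}\in\Gamma_b$. If $J\in\Gamma_b$, we are done.

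Otherwise $G-B_J$ has an odd component $X$. Let $J'$ be the set of all $i\in J$ with $B_i$ adjacent to $X$. Then $X$ is a component of $G-B_{J'}$. Since $V$ and the $B_i$ are even, $G-B_{J'}$ has a second odd component $Y$. Let $S$ be the set of all $i\in J'$ with $B_i$ adjacent to $Y$. Then $Y$ is a component of $G-B_S$. Hence $S\notin\Gamma_b$, which implies $|S|\ge2$.

The sets $X$ and $Y$ are odd unions of components of $H$, so they are non-bipartite. They lie in different components of $G-B_S$ and are adjacent to every $B_i$ with $i\in S$. As these connectors do not form a split, $G-B_S$ has a one-sided component $Z$. It is disjoint from $X$. Moreover $Z$ is a connector, and $\chi_Z$ is orthogonal to $H$. By Lemma \ref{support}, $Z$ contains some $B_j$. We claim that $\Gamma_b$ is a cone with apex $j$.

Let $\sigma\in\Gamma_b$ with $j\notin\sigma$, and let $Z_0$ be the component of $G-B_\sigma$ containing $B_j$. We must show that all components of $Z_0-B_j$ are even. Those contained in $Z$ are unions of bipartite components of $H$, hence even. Any other one is adjacent to $B_j\subseteq Z$ and is not contained in $Z$. So it contains some $B_i$ with $i\in S$. It then contains $X$, because $X$ is connected, adjacent to $B_i$, and disjoint from $B_\sigma\cup B_j$. Thus there is at most one such component. It is even since $Z_0$ and $B_j$ are even.
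\end{proof}

\begin{Corollary}\label{two}
Assume that $G$ has no three pairwise distant odd cycles. Then $k[G]$ is Cohen-Macaulay if and only if $G$ has no split.
\end{Corollary}

\begin{proof}
We show that $R$ is seminormal. Suppose that $b\in\ZZ E\setminus M$ and $3b\in M$. Then $b\in\bar M$, and Lemma \ref{GE} gives
$$2\le\delta(b)=s+b(T)-b(A)\le s\le2.$$
Hence $w=\1_A-\1_T\in W$ is orthogonal to $b$. Every edge $e$ leaving $D_1$ has $w\cdot e=1$, so it does not occur in an expression of $3b$ as a sum of edges. Therefore $b(D_1)$ is even, which contradicts the fact that $b|_{D_1}$ is critical.
\end{proof}

In particular, for these graphs the Cohen-Macaulay property does not depend on $k$. Comparing Theorems \ref{S2} and \ref{CM}, we find that it is stronger than $(S_2)$.

\begin{Example}
{\rm Take two disjoint triangles $C_1,C_2$ with a chosen vertex on each, an edge $\{y,z\}$, and two further vertices $a_1,a_2$. Join each $a_i$ to the two chosen vertices and to $y$ and $z$. Then $\{a_1\},\{a_2\}$ is a split, because $\{y,z\}$ is not one-sided.

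There is no other split. Indeed, $C_1,C_2$ is the only pair of distant odd cycles, so the components $X_1,X_2$ of a split are $C_1,C_2$. Hence the split consists of two connectors $B_i=A_i\sqcup T_i$ with $a_i\in A_i$. Neither $y$ nor $z$ can lie in $T_i$, being adjacent to both $a_1$ and $a_2$. So $B_i=\{a_i\}$. This split is not strong. Thus $k[G]$ satisfies $(S_2)$, but it is not Cohen-Macaulay.}
\end{Example}

The additional hypotheses in Theorem \ref{CM} and Corollary \ref{two} cannot be omitted.

\begin{Example}\label{three}
{\rm Take three disjoint triangles $C_1,C_2,C_3$ with a chosen vertex on each, and three further vertices $a_1,a_2,u$. Join each $a_i$ to the chosen vertices and to $u$. As above, a split would consist of two connectors with $a_i\in A_i$. The vertex $u$ lies in neither of them, so it forms a one-sided component. Hence $G$ has no split.

Let $b=-t\1_{C_1\cup C_2\cup C_3}-\1_{\{u\}}$ with $t$ odd and large. A vertex $w$ of $\D_b$ satisfies $w\cdot b\ge0$, so it vanishes on the three triangles. The face of $P$ defined by this condition is a quadrilateral with consecutive vertices
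$$\1_{\{a_1\}},\quad \1_{\{u\}},\quad \1_{\{a_2\}},\quad \1_{\{a_1,a_2\}}-\1_{\{u\}}.$$
The first and the third belong to $\D_b$, since $G-a_i$ is connected and non-bipartite. The second takes the value $-1$ on $b$. The fourth takes the value $1$, while $G-\{a_1,a_2,u\}$ has three odd components. By Lemma \ref{odd}, these two vertices are not in $\D_b$. So $\D_b$ consists of two points, and $H^{n-1}_\mm(R)\ne0$ by Theorem \ref{formula}.}
\end{Example}

\begin{thebibliography}{HHKO}

\bibitem[BH]{BH} W. Bruns and J. Herzog, Cohen-Macaulay rings, revised edition, Cambridge University Press, 1998.

\bibitem[BLR]{BLR} W. Bruns, P. Li and T. R\"omer, On seminormal monoid rings, J. Algebra 302 (2006), 361--386.

\bibitem[DS]{DS} R. Dinu and N. Shibu Deepthi, On the $(S_2)$-condition of edge rings for cactus graphs, ar\-Xiv preprint.

\bibitem[Du]{Du} L. A. Dupont Garc\'ia, Hall filtrations of weighted graphs and the Nevo-Peeva conjecture, arXiv:2611.33501.

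\bibitem[HHKO]{HHKO} T. Hibi, A. Higashitani, K. Kimura and A. B. O'Keefe, Depth of edge rings arising from finite graphs, Proc. Amer. Math. Soc. 139 (2011), 3807--3813.

\bibitem[HK]{HK} T. Hibi and L. Katth\"an, Edge rings satisfying Serre's condition $(R_1)$, Proc. Amer. Math. Soc. 142 (2014), 2537--2541.

\bibitem[HiK]{HiK} A. Higashitani and K. Kimura, A necessary condition for an edge ring to satisfy Serre's condition $(S_2)$, Adv. Stud. Pure Math. 77 (2018), 121--128.

\bibitem[Is]{Is} M.-N. Ishida, The local cohomology groups of an affine semigroup ring, in: Algebraic geometry and commutative algebra, Vol. I, Kinokuniya, 1988, 141--153.

\bibitem[Ka]{Ka} L. Katth\"an, Non-normal affine monoid algebras, Manuscripta Math. 146 (2015), 223--233.

\bibitem[LT]{LT} H. M. Lam and N. V. Trung, Associated primes of powers of edge ideals and ear decompositions of graphs, Trans. Amer. Math. Soc. 372 (2019), 3211--3236.

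\bibitem[LP]{LP} L. Lov\'asz and M. D. Plummer, Matching theory, North-Holland, 1986.

\bibitem[MT]{MT} N. C. Minh and N. V. Trung, Cohen-Macaulayness of powers of two-dimensional squarefree monomial ideals, J. Algebra 322 (2009), 4219--4227.

\bibitem[OH]{OH} H. Ohsugi and T. Hibi, Normal polytopes arising from finite graphs, J. Algebra 207 (1998), 409--426.

\bibitem[SS]{SS} U. Sch\"afer and P. Schenzel, Dualizing complexes of affine semigroup rings, Trans. Amer. Math. Soc. 322 (1990), 561--582.

\bibitem[Sh]{Sh} N. Shibu Deepthi, Non-normal edge rings satisfying $(S_2)$-condition, arXiv preprint.

\bibitem[SVV]{SVV} A. Simis, W. V. Vasconcelos and R. H. Villarreal, The integral closure of subrings associated to graphs, J. Algebra 199 (1998), 281--289.

\bibitem[Ta]{Ta} Y. Takayama, Combinatorial characterizations of generalized Cohen-Macaulay monomial ideals, Bull. Math. Soc. Sci. Math. Roumanie 48 (2005), 327--344.

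\bibitem[TH]{TH} N. V. Trung and L. T. Hoa, Affine semigroups and Cohen-Macaulay rings generated by monomials, Trans. Amer. Math. Soc. 298 (1986), 145--167.

\end{thebibliography}

\end{document}
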